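# Tight Bounds on Negative Entries in Lattice Walks on Contingency Tables

Claude

*Autonomous unpublished manuscript*

## Abstract

Exact tests for contingency tables walk between nonnegative integer tables with the same margins. The sets of moves that always permit such a walk, called *Markov bases*, are arbitrarily complicated already for three-way tables. An alternative, going back to Bunea and Besag (2000), keeps only the simplest moves and lets entries become slightly negative.

It has been conjectured that the $2\times2\times2$ moves connect all $I\times J\times K$ tables with given line sums once entries may drop to $-1$. This was known for $2\times J\times K$ tables and some other special formats.

We prove the conjecture, and we show that the number of negative entries cannot be bounded. We also prove a bound for all lattices: a lattice basis of degree $D$ connects every fiber if entries may drop to $-(D-1)$. This bound is independent of the dimension and is tight for every $D$. It implies that every graphical model has the interior point property, which answers a question of Kahle, Rauh and Sullivant. For hierarchical models whose minimal non-faces have size at most $s$, the worst-case relaxation needed by the basic moves is $2^{\Theta(s)}$.

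**Keywords:** Markov basis; Lattice basis; Contingency tables; Steinitz lemma

## 1 Introduction

Conditional inference for discrete data requires sampling from a *fiber*
$$\{\mathbf y : A\mathbf y=A\mathbf u,\ \mathbf y\ge \mathbf 0,\ \mathbf y\in\mathbb Z^N\},$$
where $\mathbf u$ is an observed table and the integer matrix $A$ computes its margins. Diaconis and Sturmfels [11] proposed to do so by a random walk whose steps come from a set of *moves* $\mathcal B\subseteq\ker_{\mathbb Z}(A)$. If the moves connect every fiber, then $\mathcal B$ is a *Markov basis*.

The central example is that of $I\times J\times K$ tables whose line sums are fixed in all three directions. De Loera and Onn [9] showed that its Markov bases contain arbitrarily complicated elements. Its lattice, in contrast, is generated by the *basic moves*, which add
$$\begin{pmatrix}+1&-1\\-1&+1\end{pmatrix}\qquad\begin{pmatrix}-1&+1\\+1&-1\end{pmatrix}$$
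to the two layers of a $2\times2\times2$ subtable. A walk that uses only these moves may have to leave the nonnegative orthant. The question is how far.

Let $L(\mathcal B)$ be the lattice generated by a finite set $\mathcal B\subseteq\mathbb Z^N$. A *walk* is a sequence of integer vectors whose consecutive differences lie in $\pm\mathcal B$. We define $\operatorname{depth}(\mathcal B)$ as the least integer $q\ge0$ such that any $\mathbf u,\mathbf v\in\mathbb Z^N_{\ge0}$ with $\mathbf v-\mathbf u\in L(\mathcal B)$ are joined by a walk with all entries at least $-q$. Markov bases are the generating sets of depth $0$.

Bunea and Besag [5] showed that the basic moves have depth at most $1$ for $2\times J\times K$ tables. Yoshida and Barnhill [24] treated further formats and conjectured the same for all $I,J,K$; see also the survey [1]. Kahle, Rauh and Sullivant [17] raised the corresponding question for graphical models and their quadratic moves. To our knowledge, both have remained open.

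### 1.1 Our Contribution

The *degree* of a move $\mathbf b$ is $\max\{\|\mathbf b^+\|_1,\|\mathbf b^-\|_1\}$, where $\mathbf b^+$ and $\mathbf b^-$ are its positive and negative parts. First, we bound the depth by the degree alone.

**Theorem 1.** *Let $\mathcal B\subseteq\mathbb Z^N$ be a finite set of moves of degree at most $D$, where $D\ge1$. Then $\operatorname{depth}(\mathcal B)\le D$. If $\mathcal B$ is linearly independent, then $\operatorname{depth}(\mathcal B)\le D-1$.*

The second bound is optimal.

**Theorem 2.** *For every $D\ge1$ there is an integer matrix whose kernel has a lattice basis of degree $D$ and depth $D-1$.*

Second, we apply Theorem 1 to hierarchical models, which are defined in Section 2.

**Theorem 3.** *If all minimal non-faces of a hierarchical model have size at most $s$, then its basic moves have depth at most $2^{s-1}-1$. In particular, every graphical model has the interior point property.*

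The bound depends neither on the number of factors nor on their numbers of levels. Exponential growth in $s$ is necessary.

**Theorem 4.** *For every $r\ge2$ there is a hierarchical model on $144r$ binary factors whose basic moves have depth at least $2^r/(6r)$.*

Third, we turn to three-way tables. Theorem 3 gives depth at most $3$ for them. A separate argument gives the conjectured value.

**Theorem 5.** *Any two nonnegative $I\times J\times K$ tables $\mathbf u,\mathbf v$ with equal line sums are joined by a walk of at most $IJK^2\|\mathbf v-\mathbf u\|_1$ basic moves on which every table $\mathbf y$ satisfies, entrywise,*
$$\min(\mathbf u,\mathbf v)-1\le\mathbf y\le\max(\mathbf u,\mathbf v)+1 .$$
*In particular, no entry drops below $-1$.*

For Latin squares, one negative entry at a time suffices [15]. This fails for general tables.

**Theorem 6.** *Let $n=m^2$ with $m\ge3$. There are two nonnegative $n\times n\times n$ tables with equal line sums such that every walk of basic moves between them visits a table $\mathbf y$ with $\|\mathbf y^-\|_1\ge\sqrt n/144$.*

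We follow a straight segment, as do Chen, Koutecký, Xu and Shi [6] for block-structured integer programs with large Graver elements. They decompose a lattice element into small lattice elements without regard to signs. They then use the Steinitz lemma to keep the partial sums near a straight segment, after arranging that only a few coordinates need to be controlled. They merge summands to restore the signs, and so they pay in the norm. We keep the summands small and pay in feasibility.

The new ingredient is that a walk may undo its steps. This lets us push the segment onto the edges of the integer grid one dimension at a time, controlling fewer coordinates as the dimension falls.

### 1.2 Related Work

Diaconis, Eisenbud and Sturmfels [10] studied walks with incomplete move sets through the primary decomposition of the associated binomial ideal. If this ideal is radical, the depth is at most $1$ [7, 17]. That approach cannot cover all graphical models, since the ideal for $K_{3,3}$ is not radical [17]. Almendra-Hernández, De Loera and Petrović [1] showed that no absolute constant bounds the depth of all lattice bases. By Theorem 1, such examples must have unbounded degree.

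The Steinitz lemma [13] bounds the depth in terms of the rank of the lattice. Banaszczyk's rearrangement bounds [2] lose a logarithmic factor instead. Removing such factors for sparse vectors is the subject of the prefix Beck–Fiala conjecture [3]. We make no claim about that conjecture, because our walks backtrack.

The counting in Lemma 5 comes from the rounding theorem of Karp et al. [18], a one-sided relative of the Beck–Fiala theorem [4]. Those theorems round one point, whereas we need to round a path while keeping it connected. Rounding cumulative sums, as in Section 4.2, is a standard device. Related bounds for decompositions of bipartite graphs appear in [8, 12].

The main question left open in [6], fixed-parameter tractability of 4-block integer programming, was recently settled [16, 19]. We do not use those results.

**Organization.** Section 3 treats general lattices, Section 4 contingency tables, and Section 5 sampling. Theorems marked $(*)$ are proved in Appendices A and B.

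## 2 Preliminaries

**Notation.** Vectors are bold and their entries are not. Inequalities, minima, maxima and rounding act entrywise. For a polytope $\sigma$, we write $\partial\sigma$ for its relative boundary.

**Hierarchical models.** There are $k$ factors, and factor $i$ has levels $0,\dots,d_i-1$. A *cell* is a choice of one level per factor, and a *table* assigns an integer to each cell. The *$S$-margin* of a table is obtained by summing over all factors outside $S$.

A *hierarchical model* is a nonempty family $\Gamma$ of subsets of $\{1,\dots,k\}$, called *faces*, that is closed under taking subsets. Its lattice $L_\Gamma$ consists of the tables whose $S$-margins vanish for all $S\in\Gamma$. A *basic move* is a table
$$\bigotimes_{i\in F}(\mathbf e_{a_i}-\mathbf e_{a_i'})\otimes\bigotimes_{i\notin F}\mathbf e_{a_i},$$
where $F$ is a minimal non-face and $a_i\ne a_i'$ for $i\in F$. It has degree $2^{|F|-1}$. It lies in $L_\Gamma$ because every face misses an element of $F$.

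**Graphical models.** A model is *graphical* if its faces are the cliques of a graph. Its minimal non-faces are then the non-edges $\{i,j\}$. Its basic moves are the quadratic moves of the statements "$i$ is independent of $j$ given all other factors".

The model has the *interior point property* [17] if any two strictly positive tables with equal margins are joined, through nonnegative tables, by the quadratic moves of its conditional independence statements. These moves include the basic ones.

**The Steinitz lemma.**

**Lemma 1** [13]. *Vectors of norm at most $1$ in a $\rho$-dimensional normed space that sum to zero can be ordered so that every partial sum has norm at most $\rho$.*

Write $\mathbf v-\mathbf u$ as a sum of signed moves, subtract their average from each, and apply Lemma 1. This gives $\operatorname{depth}(\mathcal B)\le2\rho\max_{\mathbf b\in\mathcal B}\|\mathbf b\|_\infty$, where $\rho$ is the rank of $L(\mathcal B)$. Our task is to remove $\rho$.

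**Two-way tables.** The next lemma follows from total unimodularity.

**Lemma 2** [22]. *For every real matrix $X$ with zero row and column sums there is an integer matrix $Z$ with zero row and column sums and $\lfloor X\rfloor\le Z\le\lceil X\rceil$.*

An *interchange* adds $\pm\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ to a $2\times2$ submatrix.

**Lemma 3** [21, 23]. *Any two $I\times J$ zero-one matrices with equal row and column sums are joined, through zero-one matrices, by at most $IJ$ interchanges.*

**Polynomials in random signs.**

**Lemma 4** [20, Chapter 9]. *If $p$ is a real polynomial of degree at most $r$ in independent uniform signs, then $\mathbb E|p|\ge3^{-r}(\mathbb E p^2)^{1/2}$.*

This is Bonami's inequality $\|p\|_4\le3^{r/2}\|p\|_2$ combined with Hölder's inequality $\|p\|_2\le\|p\|_1^{1/3}\|p\|_4^{2/3}$.

## 3 General Lattices

In this section we prove the upper bound on the depth and show that it is tight.

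**Theorem 1.** *Let $\mathcal B\subseteq\mathbb Z^N$ be a finite set of moves of degree at most $D$, where $D\ge1$. Then $\operatorname{depth}(\mathcal B)\le D$. If $\mathcal B$ is linearly independent, then $\operatorname{depth}(\mathcal B)\le D-1$.*

Let $B=(b_{ij})$ be the matrix whose columns are the moves $\mathbf b_1,\dots,\mathbf b_M$. Put $q=D-1$ if they are linearly independent, and $q=D$ otherwise. Fix $\mathbf u,\mathbf v\in\mathbb Z^N_{\ge0}$ with $\mathbf v=\mathbf u+B\mathbf c$, where $\mathbf c\in\mathbb Z^M\setminus\{\mathbf 0\}$. Define
$$\varphi_i(\mathbf x)=(\mathbf u+B\mathbf x)_i\qquad(\mathbf x\in\mathbb R^M,\ 1\le i\le N).$$
We need a path from $\mathbf 0$ to $\mathbf c$ along the edges of the grid $\mathbb Z^M$ on which every $\varphi_i$ is at least $-q$.

**Proof idea.** On the segment from $\mathbf 0$ to $\mathbf c$, every $\varphi_i$ is nonnegative. Inside one cube of the grid, we only need to protect the coordinates that can fall below $-q$ in that cube. There are fewer of them than the dimension of the cube. This leaves enough freedom to divert the path to the boundary of the cube, where the argument repeats.

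### 3.1 Critical coordinates

A *cube* is a set
$$\sigma=\Big\{\mathbf a+\sum_{j\in F}\theta_j\mathbf e_j:\ 0\le\theta_j\le1\Big\},\qquad \mathbf a\in\mathbb Z^M,\ F\subseteq\{1,\dots,M\}.\tag{1}$$
Its dimension is $|F|$. Every point $\mathbf x$ lies in the relative interior of exactly one cube $\sigma(\mathbf x)$, and every cube containing $\mathbf x$ has $\sigma(\mathbf x)$ as a face. The *$f$-skeleton* is the union of the cubes of dimension at most $f$.

Coordinate $i$ is *critical* for $\sigma$ if $\min_\sigma\varphi_i<-q$. The minimum is attained at a vertex, so it is then at most $-q-1$. Let $U(\sigma)$ be the set of critical coordinates, and let
$$Q(\sigma)=\{\mathbf x\in\sigma:\ \varphi_i(\mathbf x)\ge0\text{ for all }i\in U(\sigma)\}.$$
A point $\mathbf x$ is *good* if $\mathbf x\in Q(\sigma(\mathbf x))$. A cube is *active* if its relative interior contains a good point.

**Observation 1.** *For every cube $\sigma$, all points of $Q(\sigma)$ are good.*

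Indeed, if $\mathbf x\in\sigma$, then $\sigma(\mathbf x)\subseteq\sigma$, and so $U(\sigma(\mathbf x))\subseteq U(\sigma)$.

**Lemma 5.** *An active cube of dimension $f\ge1$ has at most $f-1$ critical coordinates.*

*Proof.* Write $\sigma$ as in (1), and put $U=U(\sigma)$. Take a good point $\mathbf x$ with all $\theta_j\in(0,1)$. For $i\in U$ we have
$$q+1\le\varphi_i(\mathbf x)-\min_\sigma\varphi_i=\sum_{j\in F}\big(\theta_jb_{ij}^++(1-\theta_j)b_{ij}^-\big).$$
Let $p_j=\sum_{i\in U}b_{ij}^+$ and $n_j=\sum_{i\in U}b_{ij}^-$. Both are at most $D$. Summing over $U$ gives
$$(q+1)|U|\le\sum_{j\in F}\big(\theta_jp_j+(1-\theta_j)n_j\big)\le Df.\tag{2}$$

**Case 1.** $q=D$. Then (2) gives $|U|<f$.

**Case 2.** $q=D-1$. Suppose $|U|\ge f$. Then equality holds throughout (2), so $|U|=f$. Since $0<\theta_j<1$, we also get $p_j=n_j=D$ for all $j\in F$. Hence each $\mathbf b_j$ with $j\in F$ is supported in $U$, and its entries sum to zero. These $f$ vectors lie in a space of dimension $f-1$, which contradicts their independence. ∎

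### 3.2 A detour lemma

**Lemma 6.** *Let $C=[0,1]^f$ with $f\ge2$, and let $R\subseteq\mathbb R^f$ be defined by at most $f-1$ affine inequalities $\psi_i\ge0$. Then any two points of $R\cap\partial C$ are joined by a polygonal path in $R\cap\partial C$.*

*Proof.* Let $\lambda_i$ be the linear part of $\psi_i$. Choose $\mathbf d\ne\mathbf 0$ with $\lambda_i(\mathbf d)=0$ for all $i$.

There is also a vector $\mathbf g\notin\mathbb R\mathbf d$ with $\lambda_i(\mathbf g)\ge0$ for all $i$. If the common kernel of the $\lambda_i$ has dimension at least $2$, we take $\mathbf g$ in it. Otherwise the $\lambda_i$ are $f-1\ge1$ independent forms, and we solve $\lambda_i(\mathbf g)=1$ for all $i$. Consequently,
$$\mathbf x+\mathbb R\mathbf d+\mathbb R_{\ge0}\mathbf g\subseteq R\qquad\text{for all }\mathbf x\in R.\tag{3}$$

For $\mathbf x\in C$, let $t(\mathbf x)$ be the largest $t$ with $\mathbf x+t\mathbf d\in C$, and put $T(\mathbf x)=\mathbf x+t(\mathbf x)\mathbf d$. The function $t$ is a minimum of finitely many affine functions, so $T$ is continuous and piecewise affine. It maps the convex set $R\cap C$ into $R\cap\partial C$. Thus, for $\mathbf x,\mathbf x'\in R\cap\partial C$, the image of $[\mathbf x,\mathbf x']$ is a polygonal path in $R\cap\partial C$ from $T(\mathbf x)$ to $T(\mathbf x')$.

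It remains to join a point $\mathbf x\in R\cap\partial C$ to $T(\mathbf x)$. If the segment between them lies in $\partial C$, we use it. Otherwise this segment is a chord through the interior of $C$. The plane $\mathbf x+\mathbb R\mathbf d+\mathbb R\mathbf g$ then meets $C$ in a convex polygon whose boundary lies in $\partial C$. The chord splits this boundary into two arcs from $\mathbf x$ to $T(\mathbf x)$. By (3), the arc on the side of $\mathbf g$ lies in $R$. ∎

### 3.3 From a segment to a walk

*Proof of Theorem 1.* A *route* is a polygonal path of good points from $\mathbf 0$ to $\mathbf c$. The segment $[\mathbf 0,\mathbf c]$ is a route, because $\varphi_i(t\mathbf c)=(1-t)u_i+tv_i\ge0$.

On a segment, each coordinate is either constant or integral at finitely many points. Hence every route can be cut into finitely many nondegenerate segments, called *pieces*, such that the interior of each piece lies in the relative interior of one cube $\sigma$. This cube is active. Since $Q(\sigma)$ is closed, it contains the whole piece.

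**Claim 1.** *If there is a route in the $f$-skeleton and $f\ge2$, then there is a route in the $(f-1)$-skeleton.*

*Proof of Claim 1.* Consider a maximal run of consecutive pieces with the same cube $\sigma$ of dimension $f$. Each end of the run is $\mathbf 0$, or $\mathbf c$, or a point of another cube of dimension at most $f$. No such point lies in the relative interior of $\sigma$. So both ends lie in $Q(\sigma)\cap\partial\sigma$.

By Lemma 5, at most $f-1$ inequalities define $Q(\sigma)$ within $\sigma$. By Lemma 6, we can replace the run by a polygonal path in $Q(\sigma)\cap\partial\sigma$. This path lies in the $(f-1)$-skeleton, and its points are good by Observation 1. Replacing all such runs proves the claim. ∎

Applying Claim 1 for $f=M,M-1,\dots,2$ gives a route in the $1$-skeleton. Each of its pieces lies in an active edge. By Lemma 5, such an edge has no critical coordinate, so every $\varphi_i$ is at least $-q$ at both of its endpoints.

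The edges of consecutive pieces coincide or share a vertex. They therefore contain a grid path from $\mathbf 0$ to $\mathbf c$. Its image under $\mathbf x\mapsto\mathbf u+B\mathbf x$ is the required walk. ∎

### 3.4 Tightness and consequences

**Theorem 2.** *For every $D\ge1$ there is an integer matrix whose kernel has a lattice basis of degree $D$ and depth $D-1$.*

*Proof.* The vectors $\mathbf b_1=(D,1-D,-1,0)$ and $\mathbf b_2=(1-D,D,0,-1)$ have degree $D$. They form a basis of the integer kernel of
$$\begin{pmatrix}1&0&D&1-D\\0&1&1-D&D\end{pmatrix}.$$
The vectors $\mathbf u=(0,0,1,1)$ and $\mathbf v=(1,1,0,0)$ differ by $\mathbf b_1+\mathbf b_2$. Every first step from $\mathbf u$ creates an entry that is at most $1-D$. The upper bound is Theorem 1. ∎

Theorem 1 extends to integer programs with lower and upper bounds.

**Corollary 1.** *Let $\mathcal B$ be a basis of $\ker_{\mathbb Z}(A)$ whose elements have $\ell_1$-norm at most $\Lambda$, and let $\mathbf l,\mathbf l'$ be integer vectors. Any two integer solutions of $A\mathbf y=\mathbf r$, $\mathbf l\le\mathbf y\le\mathbf l'$ are joined by a walk that violates no bound by more than $\Lambda-1$.*

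*Proof.* Apply Theorem 1 to the vectors $(\mathbf y-\mathbf l,\mathbf l'-\mathbf y)$ and the moves $(\mathbf b,-\mathbf b)$, whose degree is $\|\mathbf b\|_1$. ∎

It also bounds the saturation needed to compute a lattice ideal from a basis. In a polynomial ring with variables $z_1,\dots,z_N$, let $I_L$ be generated by all $z^{\mathbf u}-z^{\mathbf v}$ with $\mathbf u-\mathbf v\in L$. Let $J_{\mathcal B}$ be generated by the binomials $z^{\mathbf b^+}-z^{\mathbf b^-}$ with $\mathbf b\in\mathcal B$.

**Corollary 2.** *If $\mathcal B$ is a basis of $L$ of degree at most $D$, then $I_L=J_{\mathcal B}:(z_1\cdots z_N)^{D-1}$.*

*Proof.* Add $D-1$ to every entry along the walk from $\mathbf u$ to $\mathbf v$. This writes $(z_1\cdots z_N)^{D-1}(z^{\mathbf u}-z^{\mathbf v})$ as a telescoping sum of elements of $J_{\mathcal B}$. The reverse inclusion holds because $J_{\mathcal B}\subseteq I_L$ and no variable is a zero divisor modulo $I_L$. ∎

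## 4 Contingency Tables

### 4.1 Hierarchical and graphical models

To use the stronger bound of Theorem 1, we need a basis among the basic moves. Bases of this kind are known [14], and we include the short proof.

**Lemma 7.** *The basic moves contain a basis of $L_\Gamma$.*

*Proof.* The *support* of a cell $a$ is $\{i:a_i\ne0\}$. For each cell $a$ whose support is not a face, choose a minimal non-face $F$ inside the support, and put
$$\mathbf b_a=\bigotimes_{i\in F}(\mathbf e_{a_i}-\mathbf e_0)\otimes\bigotimes_{i\notin F}\mathbf e_{a_i}.$$
This move has entry $1$ at $a$, and its other nonzero entries are at cells of smaller support. Hence the $\mathbf b_a$ are linearly independent.

Take any element of $L_\Gamma$. Subtracting integer multiples of the $\mathbf b_a$ in order of decreasing support size, we reach a table $\mathbf z\in L_\Gamma$ that vanishes on every cell whose support is not a face. Suppose $\mathbf z\ne\mathbf 0$. Choose a cell $a$ with $z_a\ne0$ whose support $S$ is largest. Then $S\in\Gamma$, and every other cell that agrees with $a$ on $S$ has larger support. So the $S$-margin of $\mathbf z$ has the nonzero entry $z_a$, a contradiction. ∎

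**Theorem 3.** *If all minimal non-faces of a hierarchical model have size at most $s$, then its basic moves have depth at most $2^{s-1}-1$. In particular, every graphical model has the interior point property.*

*Proof.* Apply Theorem 1 to the basis of Lemma 7, with $D=2^{s-1}$.

For a graphical model we may take $s=2$, so the depth is at most $1$. Let $\mathbf u,\mathbf v$ be strictly positive tables with equal margins, and let $\mathbf 1$ be the all-ones table. Join $\mathbf u-\mathbf 1$ to $\mathbf v-\mathbf 1$ by a walk with entries at least $-1$, and add $\mathbf 1$ to every table on it. ∎

Since $s$ is at most the number of factors, the following lower bound has order $2^{\Omega(s)}$.

**Theorem 4** $(*)$**.** *For every $r\ge2$ there is a hierarchical model on $144r$ binary factors whose basic moves have depth at least $2^r/(6r)$.*

### 4.2 Three-way tables

We again follow the segment from $\mathbf u$ to $\mathbf v$. This time we use the block structure of the table. Each layer is a totally unimodular system, and passing to cumulative sums removes the constraints that link the layers.

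**Theorem 5.** *Any two nonnegative $I\times J\times K$ tables $\mathbf u,\mathbf v$ with equal line sums are joined by a walk of at most $IJK^2\|\mathbf v-\mathbf u\|_1$ basic moves on which every table $\mathbf y$ satisfies $\min(\mathbf u,\mathbf v)-1\le\mathbf y\le\max(\mathbf u,\mathbf v)+1$.*

*Proof.* Let $\mathbf w=\mathbf v-\mathbf u\ne\mathbf 0$, and let $\mathbf w^1,\dots,\mathbf w^K$ be its $I\times J$ layers. Put
$$P_h=\mathbf w^1+\dots+\mathbf w^h\qquad(0\le h\le K).$$
All line sums of $\mathbf w$ vanish. Hence $P_0=P_K=0$, and each $P_h$ has zero row and column sums.

A *state* is a sequence $Z=(Z_0,\dots,Z_K)$ of integer $I\times J$ matrices with zero row and column sums and with $Z_0=Z_K=0$. It defines a table $\mathbf y(Z)$ with layers
$$\mathbf y(Z)^h=\mathbf u^h+Z_h-Z_{h-1}.$$
We have $\mathbf y(0)=\mathbf u$ and $\mathbf y(P)=\mathbf v$. For $0<h<K$, an interchange in $Z_h$ changes $\mathbf y(Z)$ by a basic move in layers $h$ and $h+1$.

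For $t\in[0,1]$, call a state *$t$-close* if
$$\lfloor tP_h\rfloor\le Z_h\le\lfloor tP_h\rfloor+1\qquad\text{for all }h.$$

**Claim 2.** *If $Z$ is $t$-close, then $\mathbf y(Z)$ satisfies the bounds of the theorem.*

*Proof of Claim 2.* The entries of $E_h=Z_h-tP_h$ lie in $(-1,1]$. Layer $h$ of $\mathbf y(Z)-(\mathbf u+t\mathbf w)$ equals $E_h-E_{h-1}$, so its entries lie in the open interval $(-2,2)$. The table $\mathbf u+t\mathbf w$ lies between $\min(\mathbf u,\mathbf v)$ and $\max(\mathbf u,\mathbf v)$. The claim follows because $\mathbf y(Z)$ is integral. ∎

**Claim 3.** *Any two $t$-close states are joined, through $t$-close states, by at most $IJK$ interchanges.*

*Proof of Claim 3.* Let the states be $Z$ and $Z'$. For $0<h<K$, the matrices $Z_h-\lfloor tP_h\rfloor$ and $Z_h'-\lfloor tP_h\rfloor$ are zero-one matrices with equal row and column sums. Apply Lemma 3 for one $h$ after another. ∎

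Let $0=t_0<t_1<\dots<t_m=1$ be the values $t\in[0,1]$ for which $tp$ is an integer for some nonzero entry $p$ of some $P_h$. Then
$$m\le\sum_h\|P_h\|_1\le K\|\mathbf w\|_1 .$$
By Lemma 2, for each $\ell$ there is a state $Z^\ell$ with
$$\lfloor t_\ell P_h\rfloor\le Z_h^\ell\le\lceil t_\ell P_h\rceil\qquad\text{for all }h.$$
Necessarily $Z^0=0$ and $Z^m=P$.

Fix $t\in(t_{\ell-1},t_\ell)$ and an entry $p$ of some $P_h$. By the choice of the $t_\ell$, both $t_{\ell-1}p$ and $t_\ell p$ lie in the interval $[\lfloor tp\rfloor,\lfloor tp\rfloor+1]$. So do their floors and ceilings. Thus $Z^{\ell-1}$ and $Z^\ell$ are both $t$-close.

Claim 3 joins these two states, and Claim 2 bounds all tables on the way. Concatenating the walks for $\ell=1,\dots,m$ proves the theorem. ∎

The walk may have many negative entries at once. The next theorem shows that this is unavoidable. It also shows that $-1$ cannot be replaced by $0$.

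**Theorem 6** $(*)$**.** *Let $n=m^2$ with $m\ge3$. There are two nonnegative $n\times n\times n$ tables with equal line sums such that every walk of basic moves between them visits a table $\mathbf y$ with $\|\mathbf y^-\|_1\ge\sqrt n/144$.*

## 5 Algorithms

Our bounds make the sampling scheme of [5, 7] valid for every hierarchical model, with no Markov basis computation. Let $\pi$ be a positive weight function on a fiber $\mathcal F$. Take $q=1$ for three-way tables and for graphical models, and $q=2^{s-1}-1$ in general.

Let $\mathcal F_q$ be the finite set of integer tables with the same margins and with all entries at least $-q$. Extend $\pi$ to $\mathcal F_q$ by arbitrary positive weights. Run the Metropolis chain on $\mathcal F_q$ with uniformly random basic moves as proposals, and record only its visits to $\mathcal F$.

**Corollary 3.** *Started in $\mathcal F$, the recorded chain is irreducible on $\mathcal F$, and its stationary distribution is proportional to $\pi$.*

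*Proof.* By Theorems 3 and 5, all of $\mathcal F$ lies in one communicating class. On this class the Metropolis chain is reversible with respect to the extended weights. A finite irreducible chain observed on a subset is irreducible, and its stationary distribution is the normalized restriction of the original one. ∎

## 6 Conclusion

We have shown that a relaxation to $-1$ suffices for all three-way tables with fixed line sums and for all graphical models. For general lattice bases of degree $D$, the exact worst-case relaxation is $D-1$.

These results concern connectivity. They do not bound mixing times or the time spent outside the fiber, and our proof of Theorem 1 gives no polynomial bound on the length of the walk. It would also be interesting to know whether the depth is $O(\max_{\mathbf b\in\mathcal B}\|\mathbf b\|_2)$.

## A Proof of Theorem 4

Let $k=144r$, and let $\Gamma$ consist of all sets of fewer than $k-r$ factors. Split the factors into $r$ blocks of size $144$. Each block is a face, since $r\ge2$. Write a cell as $x=(x_{j,a})\in\{0,1\}^k$, where $1\le j\le r$ and $1\le a\le144$. Let $\chi(x)=(-1)^{\sum x_{j,a}}$.

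As a function of $x$, a basic move is $\pm\chi$ times a product of $r$ terms $x_{j,a}$ or $1-x_{j,a}$ in distinct variables. Define
$$\ell_j(x)=\sum_{a}x_{j,a}-72,\qquad \mathbf w=\chi\,\ell_1\cdots\ell_r .$$
Each margin of the model sums over at least $r+1$ variables. Any monomial of $\ell_1\cdots\ell_r$ misses one of them, so its product with $\chi$ has zero margin. Hence $\mathbf w\in L_\Gamma$.

Consider a walk from $\mathbf u=\mathbf w^-$ to $\mathbf v=\mathbf w^+$ with entries at least $-q$. Each of its tables has the form $\mathbf y=\mathbf u+\chi p$ for a unique multilinear integer polynomial $p$ of degree at most $r$.

**Choosing a table.** For $\mathbf a\in\Omega=\{1,\dots,144\}^r$, let $C(\mathbf a)$ be the coefficient of $x_{1,a_1}\cdots x_{r,a_r}$ in $p$. Let $W=\{\mathbf a:C(\mathbf a)\ge1\}$. A basic move changes at most one of these coefficients. The set $W$ starts empty and ends as $\Omega$. We can therefore fix a table $\mathbf y$ on the walk with $|W|=|\Omega|/2$.

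Let $\delta_j$ be the probability that $W$ separates a uniformly random pair of points that differ exactly in coordinate $j$. Two independent uniform points of $\Omega$ are separated with probability $1/2$. Changing one into the other coordinate by coordinate gives $\sum_j\delta_j\ge1/2$. Fix $j$ with $\delta_j\ge1/(2r)$, and let $x$ be uniform on $X=\{x:\ell_j(x)=0\}$.

**An upper bound on $\mathbb E|p|$.** The table $\mathbf u$ vanishes on $X$. The sum of a table over $X$ is determined by its margin on block $j$, so $\mathbf y$ has sum zero on $X$. Therefore
$$\mathbb E|p(x)|=\mathbb E|y_x|=2\,\mathbb E\,y_x^-\le2q.\tag{4}$$

**A lower bound on $\mathbb E|p|$.** Generate $x$ as follows. Choose a uniform perfect matching $\mu$ of block $j$. For each matched pair $\{a,a'\}$, draw a sign $\varepsilon$ and set $x_{j,a}=(1+\varepsilon)/2$ and $x_{j,a'}=(1-\varepsilon)/2$. Set every other variable to $(1+\varepsilon)/2$ with a sign of its own. All signs are independent and uniform. By symmetry, $x$ is uniform on $X$.

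The matching $\mu$ splits $\Omega$ into $|\Omega|/2$ pairs $\{\mathbf a,\mathbf a'\}$ that differ in coordinate $j$. Let $\nu(\mu)$ be the number of these pairs that $W$ separates. Then $\mathbb E\nu=\delta_j|\Omega|/2$.

Given $\mu$, each pair determines a distinct product of $r$ signs, one from each block. Since $\deg p\le r$, the coefficient of this product in $p$ is $\pm2^{-r}(C(\mathbf a)-C(\mathbf a'))$. By orthogonality, $\mathbb E[p^2\mid\mu]\ge4^{-r}\nu(\mu)$. Lemma 4 and $\nu\le|\Omega|/2$ now give
$$\mathbb E|p|\ge6^{-r}\,\mathbb E\sqrt\nu\ge\frac{6^{-r}\,\mathbb E\nu}{\sqrt{|\Omega|/2}}=\frac{2^r\delta_j}{\sqrt2}\ge\frac{2^r}{3r}.$$
Together with (4), this yields $q\ge2^r/(6r)$. ∎

## B Proof of Theorem 6

**The tables.** Index the levels of each factor by $\mathbb Z_m^2$, and let $S=\{(0,0),(1,0),(0,1)\}$. For $g\in\mathbb Z_m^2$ and an ordering $(\alpha,\beta,\gamma)$ of $S$, define the cell
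$$[g;\alpha,\beta,\gamma]=(g,\ g+\alpha,\ g+\alpha+\beta).$$
Let $T$ be the set of these $6m^2$ cells. Let $\mathbf u$ and $\mathbf v$ be the indicator tables of the cells with even and odd orderings, respectively.

The three lines through a cell $(g,g',g'')$ meet $T$ exactly when, respectively,
$$g'-g\in S,\qquad g''-g'\in S,\qquad (1,1)+g-g''\in S.$$
A line that meets $T$ contains two of its cells, and their orderings differ by a transposition. So $\mathbf u$ and $\mathbf v$ both have sum $1$ on these lines and sum $0$ on all others.

Since $m\ge3$, three elements of $S$ with sum $(1,1)$ form an ordering of $S$. Hence every cell outside $T$ lies on a line of sum $0$.

**Dirty lines.** Let $\mathbf y$ be a table on a walk from $\mathbf u$ to $\mathbf v$, and put $t=\|\mathbf y^-\|_1$. On a line of sum $0$, the positive and negative masses are equal. Each cell lies on three lines, so the positive mass outside $T$ is at most $3t$. Thus at most $4t$ cells outside $T$ are nonzero. Call a line *dirty* if it contains such a cell. There are at most $12t$ dirty lines.

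For $c\in T$, put $f(c)=1-y_c$ if its ordering is even, and $f(c)=y_c$ if it is odd. If a line meets $T$ and is not dirty, then $f$ takes the same value at its two cells in $T$.

**A cut in the torus.** The six cells of $T$ with first coordinate $g$ form a hexagon $H_g$. Its sides are the six lines that meet $T$ and have first coordinate fixed to $g$. If $\{\delta,\delta'\}=\{(1,0),(0,1)\}$, then the line $(\,\cdot\,,g+\delta,g+\delta+\delta')$ joins $H_g$ to $H_{g+\delta}$. Let
$$W=\{g:\ f([g;(0,0),(1,0),(0,1)])\ge1\}.$$
Suppose $W$ separates an edge $\{g,g+\delta\}$ of the torus grid $\mathbb Z_m^2$. Then the joining line or a side of one of the two hexagons is dirty. Each line arises in this way from at most four edges. So $W$ separates at most $48t$ edges.

The set $W$ starts empty and ends as $\mathbb Z_m^2$. A basic move involves two values of the first coordinate, so it changes $|W|$ by at most $2$. Hence some table on the walk has $m^2/3\le|W|\le2m^2/3$. For this table:

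- If $W$ contains no full row of the grid, then it meets at least $m/3$ rows, and each has a separated edge.
- If the complement of $W$ contains no full row, the same argument applies to the complement.
- Otherwise, every column has a separated edge.

In every case $48t\ge m/3$, that is, $t\ge\sqrt n/144$. ∎
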